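\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A short proof of the positive formula for\\ type A Peterson Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldin and Gorbutt gave positive, integral formulas for the structure constants of the equivariant cohomology of the type A Peterson variety. Their proof depends on a double-sum binomial identity, established by a long bijection. We prove their formulas, and their nonvanishing criterion, without any such identity. When one of two intervals slides past the other, each coefficient in the product of their classes is given by a polynomial in the position of the moving interval. Support conditions supply all the roots of this polynomial, and the formula is its factorization. The binomial identity then follows by substitution.
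\end{abstract}

\section{Introduction}\label{se:intro}

Let $Fl(n;\IC)$ be the variety of complete flags in $\IC^n$, and let $T$ be the torus of diagonal unitary matrices. We take cohomology with complex coefficients, so that $H_T^*(pt)=\IC[x_1,\dots,x_n]$. The Schubert classes $\sigma_w$, for $w\in S_n$, are a basis of $H_T^*(Fl(n;\IC))$ over this ring. By a theorem of Graham \cite{Gr}, their structure constants are nonnegative combinations of monomials in the simple roots $\alpha_i=x_i-x_{i+1}$.

The Peterson variety $Y\subseteq Fl(n;\IC)$ arose in the study of quantum cohomology \cite{Ko,Ri}. It is preserved by a circle $S\subseteq T$, with $H_S^*(pt)=\IC[t]$. Write $[n-1]=\{1,\dots,n-1\}$. For $A\subseteq[n-1]$, let $v_A$ be the product of the simple reflections $s_i$, $i\in A$, in increasing order, and let $p_A$ be the image of $\sigma_{v_A}$ in $H_S^*(Y)$. Harada and Tymoczko \cite{HT} proved that these \emph{Peterson Schubert classes} are a $\IC[t]$-basis. The equation
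\[
p_A\,p_B=\sum_{C\subseteq[n-1]} b_{A,B}^C\;p_C
\]
therefore defines structure constants $b_{A,B}^C\in\IC[t]$. The same paper gives a Monk formula, which is the case $|A|=1$. Bayegan and Harada \cite{BH} added a Giambelli formula, observed independently by Naruse. Both formulas extend to all Lie types \cite{Dr,GS}.

Goldin and Gorbutt \cite{GG} computed every $b_{A,B}^C$. Their main theorem is a closed formula for the case in which $A$, $B$ and $C$ consist of consecutive integers, together with rules reducing the general case to that one. It has the following consequence.

\medskip
\noindent{\bf Corollary~\ref{cor:nonneg}, Theorem~\ref{thm:nonzero}.}
\emph{Each $b_{A,B}^C$ is a nonnegative integer times a power of $t$. It is nonzero exactly when $A\cup B\subseteq C$ and $|C_k|\le|A\cap C_k|+|B\cap C_k|$ for every maximal consecutive subset $C_k$ of $C$.}
\medskip

There are now several other approaches. Goldin, Mihalcea and Singh \cite{GMS} prove positivity geometrically in all Lie types. Abe, Horiguchi, Kuwata and Zeng \cite{AHKZ} write the nonequivariant constants as sums of rational weights over left-right diagrams. These sums are closely tied to mixed Eulerian numbers \cite{Ho,NT}. Gui, Jia, Yu, Zhang and Zhu \cite{GJYZZ} use the ring presentation of \cite{HHM} to write the equivariant constants, in all types, as rescaled entries of a product of matrices over $\IQ[t]$, and they also give a nonvanishing criterion. The formulas of \cite{AHKZ,GJYZZ} amount to iterating the Monk rule, and they leave a sum over all ways of carrying out the iteration. For the closed formula we know of no proof other than the original one. That proof treats overlapping and nested sets separately and reduces to a binomial identity, whose bijective proof by ``bike lock moves'' is the longest part of \cite{GG}.

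We also iterate the Monk rule, but we never have to add up its terms. Instead we regard the position of $B$ as a variable $z$. Each coefficient is then a polynomial in $z$ whose leading term is evident. It vanishes when $B$ touches $A$ but sticks out of $C$, and the number of such positions is exactly its degree. This observation (Proposition~\ref{prop:key}) is the new point of the paper. It produces the closed formula without our having to know it in advance, and it explains why the answer is a product.

Evaluating an expression by locating its linear factors is a classical device; see \cite{Kr} for its use with determinants. The restriction computation in Section~\ref{se:background} follows \cite{HT,GG}. The idea of treating general sets by merging intervals two at a time is from \cite{GG}, and we shorten that part by inducting on arbitrary lists of intervals. The only results quoted without proof are the basic facts about $H_S^*(Y)$ and the AJS--Billey formula (Theorems~\ref{thm:HT} and~\ref{thm:billey}).

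Section~\ref{se:positivity} states the theorems, and Section~\ref{se:background} computes the restrictions of the classes $p_A$ to fixed points. The theorems on structure constants are proved in Section~\ref{se:proofs}. Section~\ref{se:identity} deduces the binomial identity.

\section{Positivity Theorems}\label{se:positivity}

The results in this section are due to Goldin and Gorbutt, up to small changes of formulation. References to \cite{GG} use the numbering of the arXiv version.

An \emph{interval} is a nonempty set of consecutive elements of $[n-1]$. Its least and greatest elements are its \emph{tail} and \emph{head}, written $\cT_A$ and $\cH_A$ for an interval $A$. The \emph{components} of a subset of $[n-1]$ are the maximal intervals it contains. Two intervals \emph{touch} if their union is an interval. A \emph{merger} of intervals $A$ and $B$ is an interval $C$ such that
\[
A\cup B\subseteq C\qquad\text{and}\qquad |C|\le|A|+|B|.
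\]
Two intervals have a merger if and only if they touch.

\begin{thm}[Two intervals; {\cite[Theorem 1]{GG}}]\label{thm:intervals}
Let $A$ and $B$ be intervals that touch. If $C$ is a merger of $A$ and $B$, and $d=|A|+|B|-|C|$, then
\begin{equation}\label{eq:main}
b_{A,B}^C=d!\,
\binom{\cH_A-\cT_B+1}{d,\ \cT_A-\cT_C,\ \cH_C-\cH_B}
\binom{\cH_B-\cT_A+1}{d,\ \cT_B-\cT_C,\ \cH_C-\cH_A}\,t^d .
\end{equation}
For every other $C\subseteq[n-1]$ we have $b_{A,B}^C=0$.
\end{thm}

The coefficient of $t^d$ in \eqref{eq:main} is a positive integer. The case $d=0$ gives the structure constants of ordinary cohomology, as products of two binomial coefficients.

\begin{example}
Let $n\ge6$ and $A=B=\{2,3\}$. There are five mergers. Omitting braces and commas from subscripts,
\[
p_{23}^2=2t^2\,p_{23}+4t\,p_{123}+4t\,p_{234}+4\,p_{1234}+p_{2345}.
\]
\end{example}

For a finite list $\cE=(E_1,\dots,E_v)$ of intervals, with repetitions allowed, let $b_\cE^C$ be the coefficient of $p_C$ in $p_{E_1}\cdots p_{E_v}$. A \emph{merging tree} for $\cE$ is a rooted tree whose vertices carry lists, built as follows. The root carries $\cE$. If the list at a vertex has two entries that touch, choose any one such pair $E,E'$. For each merger $F$ of $E$ and $E'$, attach a child in whose list the pair is replaced by $F$, and give the new edge the weight $b_{E,E'}^F$ from \eqref{eq:main}. A vertex with no touching pair is a leaf. The \emph{weight} of a leaf is the product of the edge weights on its path from the root.

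\begin{thm}[Arbitrary sets]\label{thm:tree}
In any merging tree for $\cE$, the total weight of the leaves whose entries have union $C$ is $b_\cE^C$. If $\cE$ lists the components of $A$ together with the components of $B$, this total is $b_{A,B}^C$.
\end{thm}

\begin{example}
Let $n\ge5$, $A=\{1,3\}$ and $B=\{1,2\}$. Merging $\{1\}$ with $\{1,2\}$ first gives
\[
p_Ap_B=(2t\,p_{12}+p_{123})\,p_3=2t\cdot3\,p_{123}+(3t\,p_{123}+3\,p_{1234})=9t\,p_{123}+3\,p_{1234}.
\]
\end{example}

Particular orders of merging give the formulas in the shape in which \cite{GG} records them.

\begin{thm}[$C$ an interval; {\cite[Theorems 4 and 6]{GG}}]\label{thm:orders}
Let $A,B\subseteq[n-1]$ be nonempty, and let $C$ be an interval.
\begin{enumerate}
\item[(a)] Suppose $A\cup B$ is an interval. List the components of $A$ and of $B$ as $E_1,\dots,E_v$, with weakly increasing tails. Then
\[
b_{A,B}^C=\sum_{F_2,\dots,F_{v-1}}\ \prod_{j=2}^{v}b_{F_{j-1},E_j}^{F_j},\qquad F_1=E_1,\quad F_v=C,
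\]
where the $F_j$ range over intervals. A term is nonzero exactly when each $F_j$ is a merger of $F_{j-1}$ and $E_j$, and then its factors are given by \eqref{eq:main}.
\item[(b)] In general, let $D_1,\dots,D_u$ be the components of $A\cup B$. Then
\[
b_{A,B}^C=\sum_{E_1,\dots,E_u}\Big(\prod_{i=1}^u b_{A\cap D_i,\,B\cap D_i}^{E_i}\Big)\,b_{(E_1,\dots,E_u)}^C,
\]
where $E_i$ ranges over the intervals containing $D_i$. The last factor is a sum of products of $u-1$ constants \eqref{eq:main}, one product for each leaf $(C)$ in any merging tree for $(E_1,\dots,E_u)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 7]{GG}}]\label{thm:factor}
Let $C\subseteq[n-1]$ have components $C_1,\dots,C_m$. If $A\cup B\not\subseteq C$, then $b_{A,B}^C=0$. If $A\cup B\subseteq C$, then
\[
b_{A,B}^C=\prod_{k=1}^m b_{A\cap C_k,\,B\cap C_k}^{C_k}.
\]
\end{thm}

\begin{coro}[{\cite[Corollary 8]{GG}}]\label{cor:nonneg}
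Every $b_{A,B}^C$ is a nonnegative integer times a power of $t$.
\end{coro}

\begin{proof}
In Theorem~\ref{thm:tree}, the weight of each leaf with union $C$ is a positive integer times $t^{|A|+|B|-|C|}$.
\end{proof}

\begin{thm}[{\cite[Theorem 9]{GG}}]\label{thm:nonzero}
For $A,B,C\subseteq[n-1]$, we have $b_{A,B}^C\ne0$ if and only if $A\cup B\subseteq C$ and $|C_k|\le|A\cap C_k|+|B\cap C_k|$ for every component $C_k$ of $C$.
\end{thm}

The last statement is the identity on which the original proof rests. We do not use it. As usual, $\binom{N}{k}=\binom{N}{k,\ N-k}$, and a multinomial coefficient with a negative lower entry is zero.

\begin{thm}[{\cite[Theorem 10]{GG}}]\label{thm:identity}
For integers $m,n\ge0$ and integers $w,x,y,z$ with $w+x=y+z$,
\begin{multline}\label{eq:identity}
\binom{w+m}{w}\binom{y+m}{x}\binom{w+n}{y}\binom{z+n}{z}\\
=\sum_{i=0}^m\sum_{j=0}^n\binom{w+i+n}{w+i+j}
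\binom{w+m+j}{i,\ j,\ m-i,\ x-i-j,\ z-x+j,\ y-x+i}.
\end{multline}
\end{thm}

\section{Background and Notation}\label{se:background}

\subsection{The Peterson variety and its equivariant cohomology}

Let $M$ be the upper triangular nilpotent Jordan block of size $n$. The Peterson variety is
\[
Y=\{V_\bullet\in Fl(n;\IC):\ MV_i\subseteq V_{i+1}\text{ for }1\le i<n\},
\]
and $S=\{\operatorname{diag}(\zeta^n,\zeta^{n-1},\dots,\zeta):|\zeta|=1\}$. Restriction from $T$ to $S$ sends $x_i-x_j$ to $(j-i)t$. For $J\subseteq[n-1]$, let $w_J$ be the longest element of the group generated by the $s_j$ with $j\in J$.

\begin{thm}[{\cite[Section 2.3, Theorems 3.2 and 4.12]{HT}}]\label{thm:HT}
The $S$-fixed points of $Y$ are the permutation flags $w_J$, for $J\subseteq[n-1]$. A class in $H_S^*(Y)$ is determined by its restrictions to these points. The classes $p_A$, for $A\subseteq[n-1]$, are a $\IC[t]$-basis of $H_S^*(Y)$.
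\end{thm}

\begin{thm}[AJS--Billey formula \cite{AJS,Bi}]\label{thm:billey}
Fix a reduced word $s_{i_1}\cdots s_{i_\ell}$ for $w\in S_n$, and attach to position $j$ the root $s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j})$. Then $\sigma_v|_w$ is the sum, over all sets of positions that spell a reduced word for $v$, of the product of the attached roots.
\end{thm}

\subsection{Restrictions of Peterson Schubert classes}

It is convenient to name an interval by its two outside neighbors. For integers $c<c'$ we write $(c,c')=\{c+1,\dots,c'-1\}$. Let $\xi,\eta$ be indeterminates, and put
\[
f_z=(z-\xi)(\eta-z),\qquad
P_{c,c'}=\frac{f_{c+1}f_{c+2}\cdots f_{c'-1}}{(c'-c-1)!}\in\IQ[\xi,\eta].
\]
In particular $P_{c,c+1}=1$. Directly from the definition, for integers $e,e'$,
\begin{equation}\label{eq:vanish}
P_{c,c'}(e,e')=0\quad\Longleftrightarrow\quad (c,c')\text{ contains $e$ or $e'$}.
\end{equation}

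Part (a) of the next lemma is in \cite{HT}. Part (b) is the restriction formula of \cite{HT,GG}, written in the product form given by the Giambelli formula of \cite{BH}. We include the proof.

\begin{lemm}\label{le:restrict}
Let $A,J\subseteq[n-1]$.
\begin{enumerate}
\item[(a)] The class $p_A$ is the product of the classes of the components of $A$, and $p_A|_{w_J}=0$ unless $A\subseteq J$.
\item[(b)] If an interval $C=(c,c')$ meets a component $(e,e')$ of $J$, then
\[
p_C|_{w_J}=P_{c,c'}(e,e')\,t^{|C|}.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
(a) The letters of $v_A$ are distinct, so its reduced words differ only by commutations. They are the orderings of $A$ in which every component appears in increasing order. The positions in Theorem~\ref{thm:billey} can thus be chosen independently for each component. The factorization follows at each fixed point, and hence in $H_S^*(Y)$. The vanishing holds because reduced words for $w_J$ use only letters of $J$.

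(b) If $C\not\subseteq(e,e')$, then $C$ contains $e$ or $e'$. Neither lies in $J$, so both sides vanish. Suppose then that $C\subseteq(e,e')$. Choose a reduced word for $w_J$ that begins with
\[
R_1R_2\cdots R_{e'-e-1},\qquad R_h=s_{e+1}s_{e+2}\cdots s_{e'-h},
\]
and continues with letters from the other components. The permutation $R_h$ sends $j$ to $j+1$ for $e<j\le e'-h$. So the root attached to the letter $s_i$ of $R_h$ is
\[
R_1\cdots R_{h-1}(x_{e+1}-x_{i+1})=x_{e+h}-x_{i+h},
\]
which restricts to $(i-e)t$ for every $h$. To spell $s_{c+1}\cdots s_{c'-1}$ we take each $s_i$ from some $R_{h_i}$, subject only to $1\le h_{c+1}\le\dots\le h_{c'-1}\le e'-c'+1$. The number of choices is
\[
\binom{e'-c-1}{|C|}=\frac1{|C|!}\prod_{i\in C}(e'-i),
\]
and each contributes $t^{|C|}\prod_{i\in C}(i-e)$.
\end{proof}

\section{Proof of main theorems and lemmas}\label{se:proofs}

We begin with a polynomial form of the Monk formula \cite[Theorem 6.12]{HT} for an interval. What matters here is that $z$ is unrestricted.

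\begin{lemm}\label{le:monk}
For integers $c<c'$ and any $z$,
\[
f_z\,P_{c,c'}=(c'-z)\,P_{c-1,c'}+(z-c)\,P_{c,c'+1}+(z-c)(c'-z)\,P_{c,c'}.
\]
\end{lemm}

\begin{proof}
The difference $f_z-(z-c)(c'-z)$ has degree at most one in $z$, with values $f_c$ and $f_{c'}$ at $z=c$ and $z=c'$. It therefore equals
\[
\frac{(c'-z)f_c+(z-c)f_{c'}}{c'-c}.
\]
Now multiply by $P_{c,c'}$.
\end{proof}

\begin{prop}\label{prop:key}
Let $a,a',b,b'$ be integers with $\max(a,b)<\min(a',b')$. Then
\begin{equation}\label{eq:key}
P_{a,a'}\,P_{b,b'}=\sum_{c,c'}
\frac{(a'-b-1)!\,(b'-a-1)!}{d!\,(a-c)!\,(b-c)!\,(c'-a')!\,(c'-b')!}\;P_{c,c'},
\end{equation}
where $d=(a'-a-1)+(b'-b-1)-(c'-c-1)$, and the sum is over the integers $c\le\min(a,b)$ and $c'\ge\max(a',b')$ for which $d\ge0$.
\end{prop}

\begin{proof}
Put $k=b'-b-1$. By symmetry we may assume $k\le a'-a-1$. We replace $(b,b')$ by the sliding window $W_z=\{z+1,\dots,z+k\}$. Applying Lemma~\ref{le:monk} with $z+1,\dots,z+k$ in turn gives an expansion
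\begin{equation}\label{eq:slide}
f_{z+1}\cdots f_{z+k}\,P_{a,a'}=\sum_{\substack{l,r\ge0\\ l+r\le k}}g_{l,r}(z)\,P_{a-l,\,a'+r},
\qquad g_{l,r}\in\IZ[z].
\end{equation}
Fix $l$ and $r$, and set $c=a-l$ and $c'=a'+r$, so that $d=k-l-r$.

\smallskip
\noindent\emph{The leading term.}
Each application of the lemma moves the left end, moves the right end, or moves neither. The corresponding factors have leading terms $-z$, $z$ and $-z^2$. To contribute to $g_{l,r}$, these three options must be taken $l$, $r$ and $d$ times, in any order. So the leading term of $g_{l,r}$ is
\[
(-1)^{l+d}\,\frac{k!}{l!\,r!\,d!}\;z^{\,l+r+2d}.
\]

\noindent\emph{The roots.}
Let $z$ be an integer such that $W_z$ contains all of $a',\dots,c'$ or all of $c,\dots,a$. Evaluate \eqref{eq:slide} at $\xi=a-i$, $\eta=a'+j$, where $0\le i\le l$ and $0\le j\le r$. The left side vanishes, since $W_z$ contains $\xi$ or $\eta$. By \eqref{eq:vanish}, the right side is a linear combination of the numbers $g_{i',j'}(z)$ with $i'\le i$ and $j'\le j$, in which $g_{i,j}(z)$ has a nonzero coefficient. By induction on $i+j$, all these numbers vanish. In particular $g_{l,r}(z)=0$.

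The two conditions on $W_z$ say, respectively, that
\[
0\le a'-z-1<l+d\qquad\text{and}\qquad 0\le z+k-a<r+d.
\]
No $z$ satisfies both, because $W_z$ is too short to contain both $a$ and $a'$. We have therefore found $l+r+2d$ distinct roots, which is the degree of $g_{l,r}$. Writing $N^{\underline{h}}=N(N-1)\cdots(N-h+1)$, we conclude that
\[
g_{l,r}(z)=\frac{k!}{l!\,r!\,d!}\;(a'-z-1)^{\underline{l+d}}\;(z+k-a)^{\underline{r+d}}.
\]

Finally, set $z=b$ in \eqref{eq:slide} and divide by $k!$. The two falling factorials now start at the nonnegative integers $a'-b-1$ and $b'-a-1$, and
\[
(a'-b-1)-(l+d)=c'-b',\qquad (b'-a-1)-(r+d)=b-c.
\]
So $g_{l,r}(b)/k!$ is zero if $c'<b'$ or $c>b$, and otherwise it is the coefficient in \eqref{eq:key}.
\end{proof}

\begin{example}
Take $a=1$, $a'=5$, $k=2$, $l=1$ and $r=0$. The left end moves at the first step or at the second, so
\[
g_{1,0}(z)=(4-z)\cdot(z+2)(3-z)+z(4-z)\cdot(3-z)=2(4-z)(3-z)(z+1).
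\]
The roots come from the windows $\{5,6\}$ and $\{4,5\}$, which contain $a'=c'=5$, and from the window $\{0,1\}$, which contains $c=0$ and $a=1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Write $A=(a,a')$ and $B=(b,b')$. That they touch means $\max(a,b)<\min(a',b')$. The mergers of $A$ and $B$ are those sets $C=(c,c')$ in \eqref{eq:key} that lie in $[n-1]$. Let $\beta_C$ be the corresponding coefficient in \eqref{eq:key}. Since $\cT_A=a+1$ and $\cH_A=a'-1$, and likewise for $B$ and $C$, the right side of \eqref{eq:main} is $\beta_Ct^d$. By Theorem~\ref{thm:HT}, it suffices to check
\[
p_A\,p_B=\sum_{\text{mergers }C}\beta_C\,t^{|A|+|B|-|C|}\,p_C
\]
at each fixed point $w_J$. If $A\cup B\not\subseteq J$, both sides vanish there. Otherwise $A\cup B$ lies in a component $(e,e')$ of $J$. Evaluate \eqref{eq:key} at $\xi=e$, $\eta=e'$ and multiply by $t^{|A|+|B|}$. The terms with $(c,c')\not\subseteq[n-1]$ vanish by \eqref{eq:vanish}. By Lemma~\ref{le:restrict}(b), what remains is the required equation.
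\end{proof}

The other theorems follow from two facts about a list $\cE$. If no two entries touch, then the entries are the components of their union, and Lemma~\ref{le:restrict}(a) gives
\begin{equation}\label{eq:leaf}
b_\cE^C=1\ \text{ if the union of the entries is $C$},\qquad b_\cE^C=0\ \text{ otherwise}.
\end{equation}
If two entries $E,E'$ touch, let $\cE[F]$ be the shorter list in which they are replaced by $F$. Theorem~\ref{thm:intervals} gives
\begin{equation}\label{eq:step}
b_\cE^C=\sum_{\text{mergers $F$ of $E,E'$}}b_{E,E'}^F\;b_{\cE[F]}^C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The first statement follows from \eqref{eq:leaf} and \eqref{eq:step} by induction on the length of $\cE$. The second then follows from Lemma~\ref{le:restrict}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
(a) Each union $E_1\cup\dots\cup E_j$ is an interval, since later entries start too far to the right to fill a gap in it. Hence every interval containing $E_1\cup\dots\cup E_{j-1}$ touches $E_j$. We may therefore multiply $p_{E_1},\dots,p_{E_v}$ from left to right, using Theorem~\ref{thm:intervals} at each step. This gives the formula. It also shows that only classes of intervals containing $A\cup B$ occur in $p_Ap_B$.

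(b) By Lemma~\ref{le:restrict}(a), $p_Ap_B=\prod_i(p_{A\cap D_i}\,p_{B\cap D_i})$. As we just saw, the $i$th factor is a combination of classes of intervals $E_i\supseteq D_i$; this is also clear if $A\cap D_i$ or $B\cap D_i$ is empty. Multiply out and apply Theorem~\ref{thm:tree} to each list $(E_1,\dots,E_u)$. A leaf whose union is the interval $C$ has a single entry, so it is reached by exactly $u-1$ mergers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Merging never shrinks the union of a list. So $b_\cE^C=0$ unless every entry of $\cE$ lies in $C$, which proves the first statement. Suppose every entry lies in $C$, and let $\cE_k$ be the list of those that lie in $C_k$. We show
\[
b_\cE^C=\prod_{k=1}^m b_{\cE_k}^{C_k}
\]
by induction on the length of $\cE$. If no two entries touch, this follows from \eqref{eq:leaf}. If $E$ and $E'$ touch, they lie in the same $C_k$, and only mergers $F\subseteq C_k$ contribute to \eqref{eq:step}. Expand $b_\cE^C$ on the left and the factor $b_{\cE_k}^{C_k}$ on the right by \eqref{eq:step}. The two sums agree term by term, by induction.

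When $\cE$ lists the components of $A$ and $B$, the list $\cE_k$ consists of the components of $A\cap C_k$ and $B\cap C_k$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonzero}]
By Theorem~\ref{thm:factor}, it suffices to prove the following for an interval $C$ and a list $\cE$ of subintervals of $C$: we have $b_\cE^C\ne0$ if and only if the sizes of the entries add up to at least $|C|$.

The condition is necessary by degree. For sufficiency, we induct on the length of $\cE$. If no two entries touch, they are disjoint, so they fill $C$ and $b_\cE^C=1$. If $E$ and $E'$ touch, enlarge $E\cup E'$ inside $C$ to an interval $F$ of size $\min(|E|+|E'|,|C|)$. The sizes in $\cE[F]$ still add up to at least $|C|$, so the term of \eqref{eq:step} indexed by $F$ is nonzero. By Theorem~\ref{thm:tree}, no term has a negative coefficient. Hence $b_\cE^C\ne0$.
\end{proof}

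\section{Proof of Theorem~\ref{thm:identity}}\label{se:identity}

In this section $m,n,w,x,y,z$ are the integers of Theorem~\ref{thm:identity}. Both sides of \eqref{eq:identity} vanish unless
\[
w,\quad x,\quad y,\quad z,\quad y-x+m,\quad z-x+n
\]
are all nonnegative. Indeed, these six numbers are lower entries on the left. On the right, a nonzero term has $x\ge i+j$, $y\ge x-i$ and $z\ge x-j$, and hence $w\ge x-i-j$; these inequalities imply all six. So we assume that all six are nonnegative.

Apply Proposition~\ref{prop:key} with
\[
a=0,\qquad a'=y+1,\qquad b=y-x,\qquad b'=w+1.
\]
Write $c=-i$ and $c'=w+1+j$, so that $d=x-i-j$, and evaluate at $\xi=-m$, $\eta=w+1+n$. The terms with $i>m$ or $j>n$ vanish by \eqref{eq:vanish}. For $e\le c<c'\le e'$, the definition of $P_{c,c'}$ reads
\[
P_{c,c'}(e,e')=\frac{(c'-e-1)!\,(e'-c-1)!}{(c-e)!\,(e'-c')!\,(c'-c-1)!}.
\]
Thus \eqref{eq:key} becomes
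\begin{multline*}
\frac{(y+m)!\,(w+n)!}{m!\,(z-x+n)!\,y!}\cdot\frac{(w+m)!\,(z+n)!}{(y-x+m)!\,n!\,z!}\\
=\sum_{i,j}\frac{x!\,w!}{(x-i-j)!\,i!\,(y-x+i)!\,(z-x+j)!\,j!}\\
\cdot\frac{(w+m+j)!\,(w+n+i)!}{(m-i)!\,(n-j)!\,(w+i+j)!},
\end{multline*}
where the sum is over those $i,j$ for which every factorial has a nonnegative argument. Dividing by $x!\,w!$ gives \eqref{eq:identity}. \qed

\begin{thebibliography}{99}

\bibitem{AHKZ}
Abe, H., Horiguchi, T., Kuwata, H., Zeng, H.: Geometry of Peterson Schubert calculus in type A and left-right diagrams. arXiv:2104.02914

\bibitem{AJS}
Andersen, H.H., Jantzen, J.C., Soergel, W.: Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$. Ast\'erisque \textbf{220} (1994)

\bibitem{BH}
Bayegan, D., Harada, M.: A Giambelli formula for the $S^1$-equivariant cohomology of type A Peterson varieties. arXiv:1012.4053

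\bibitem{Bi}
Billey, S.C.: Kostant polynomials and the cohomology ring for $G/B$. Duke Math. J. \textbf{96}(1), 205--224 (1999)

\bibitem{Dr}
Drellich, E.: Monk's rule and Giambelli's formula for Peterson varieties of all Lie types. J. Algebraic Combin. \textbf{41}(2), 539--575 (2015)

\bibitem{GG}
Goldin, R., Gorbutt, B.: A positive formula for type A Peterson Schubert calculus. arXiv:2004.05959

\bibitem{GMS}
Goldin, R., Mihalcea, L., Singh, R.: Positivity of Peterson Schubert calculus. arXiv:2106.10372

\bibitem{GS}
Goldin, R., Singh, R.: Equivariant Chevalley, Giambelli, and Monk formulae for the Peterson variety. arXiv:2111.15663

\bibitem{Gr}
Graham, W.: Positivity in equivariant Schubert calculus. Duke Math. J. \textbf{109}(3), 599--614 (2001)

\bibitem{GJYZZ}
Gui, T., Jia, Y., Yu, X., Zhang, Z., Zhu, Y.: Structure constants of Peterson Schubert calculus. arXiv:2508.05457

\bibitem{HHM}
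Harada, M., Horiguchi, T., Masuda, M.: The equivariant cohomology rings of Peterson varieties in all Lie types. Canad. Math. Bull. \textbf{58}, 80--90 (2015)

\bibitem{HT}
Harada, M., Tymoczko, J.: A positive Monk formula in the $S^1$-equivariant cohomology of type A Peterson varieties. Proc. London Math. Soc. \textbf{103}(1), 40--72 (2011)

\bibitem{Ho}
Horiguchi, T.: Mixed Eulerian numbers and Peterson Schubert calculus. arXiv:2104.14083

\bibitem{Ko}
Kostant, B.: Flag manifold quantum cohomology, the Toda lattice, and the representation with highest weight $\rho$. Selecta Math. (N.S.) \textbf{2}(1), 43--91 (1996)

\bibitem{Kr}
Krattenthaler, C.: Advanced determinant calculus. S\'em. Lothar. Combin. \textbf{42}, Art. B42q (1999)

\bibitem{NT}
Nadeau, P., Tewari, V.: A $q$-deformation of an algebra of Klyachko and Macdonald's reduced word formula. arXiv:2106.03828

\bibitem{Ri}
Rietsch, K.: Totally positive Toeplitz matrices and quantum cohomology of partial flag varieties. J. Amer. Math. Soc. \textbf{16}(2), 363--392 (2003)

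\end{thebibliography}

\end{document}
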